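\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vlow}{\underline{v}}

\begin{document}
\title{Engagement with Many States:\\ Deadlines and Finite Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal releases information so as to keep an agent engaged. The two may
differ in their priors and in their patience. Saeedi, Shen and Shourideh (2024)
solve this problem for two states and a smooth, symmetric decision problem. We
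determine the form of every optimal policy for any finite number of states, any
decision problem of positive value, and all discount rates. When the agent is
more patient, engagement has a deadline, and we give sharp bounds on the timing
of news and on the number of silent spells. When the principal is more patient,
beliefs reach a steady state, or engagement ends, after a transition of finite
length. The steady state maximizes an explicit ratio over the states not yet
ruled out. With three states it can depend on the starting point, even under a
common prior. Finiteness of the transition needs no smoothness or curvature, and
rests on an inequality for envelopes of affine functions.
\end{abstract}

\section{Introduction}

A news feed, or an adviser paid by the hour, profits from the time that its
audience spends waiting for an answer. \citet{sss}, henceforth SSS, model this
as a game between a principal who commits to a flow of information and an agent
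who decides when to stop and act. With two states they obtain a complete
picture. A patient principal reveals one state for a while, until beliefs arrive
at a steady state, and then reveals both at a constant rate. An impatient
principal waits, caters to the agent's bias, and reveals the remaining state at
a deadline.

Their proofs construct a candidate and verify it. This is possible because
beliefs lie on a line: once we know which state is being revealed, the agent's
indifference determines the path. With three or more states the principal must
also choose a direction at each instant, and indifference no longer identifies
a candidate. It is not clear that beliefs settle at all.

This paper characterizes optimal policies for any finite set of states. We drop
the symmetry, strict convexity and differentiability that SSS impose on the
agent's value function, so that, for instance, every finite decision problem
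with positive payoffs is covered. There are three main findings.

First, the multiplier on the agent's incentive constraint has a closed form in
terms of the optimal policy, and it rises over time in current value
(Theorem~\ref{thm:mult}). This extends and sharpens Theorem~1 of SSS, and it lets
us study an optimal policy without guessing it.

Second, when the agent is more patient, each state has an index that summarizes
the disagreement between the players. The states of highest index are revealed
exactly at a deadline. The index of any other state limits how long before the
deadline it can appear. The number of silent spells is at most the number of
distinct indices. Both bounds are attained (Theorem~\ref{thm:agent}).

Third, when the principal is more patient, the two-phase structure holds in
full generality (Theorem~\ref{thm:principal}). During the first phase some state
is always being withheld. This phase \emph{ends in finite time}. Then either
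engagement stops, or the agent's belief maximizes a static ratio over the states
that are still possible. For two states, the first-order condition for this
ratio is the steady-state frontier of SSS. This is our main result.

One feature of the two-state solution does not survive. The principal may rule
out a state that he would later like to have, so that the long-run belief
depends on where the agent starts (Proposition~\ref{prop:example}). This cannot
happen if the agent's value function is submodular, as it always is with two
states. In that case we also bound the length of the transition explicitly
(Proposition~\ref{prop:global}).

\paragraph*{Related Literature}

The model belongs to the literature on dynamic persuasion that follows
\citet{kg}, including \citet{es} and \citet{osz}. Engagement is the principal's
objective in \citet{knoepfle} and \citet{hz}.

Apart from SSS, two papers are closest. \citet{ks} allow many states, with a
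common prior and an additive cost of waiting. They show that it suffices to
reveal the state fully at exit, that continuation beliefs can be taken to move
toward greater uncertainty, and that the relative curvature of time preferences
separates gradual from abrupt disclosure. \citet{ksz} allow general payoffs on a
compact time interval. They prove strong duality and a first-order
characterization. They also show that obedience binds when the principal likes
time risk, and that the window of persuasion is bounded when he dislikes it.
Our Lemma~\ref{lem:reduction} is the reduction used in these papers. The
existence of a multiplier, the indifference statement in
Theorem~\ref{thm:principal} and the window in Theorem~\ref{thm:agent} all have
counterparts there. To our knowledge the monotone formula for the multiplier,
the sharp description of deadlines and spells, and the many-state results on
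steady states are new.

Theorem~\ref{thm:principal} is an exact turnpike theorem; see \citet{tz} for a
survey of turnpike results. \citet{gsz} obtain exact arrival from a nonsmooth
penalty on deviations. Here the loss from a deviation can be arbitrarily flat,
and we argue geometrically. \citet{mp} bound the length of steepest descent
curves of quasiconvex functions by the change in the mean width of a convex
hull; \citet{st} and \citet{ddd} treat related classes of curves. Our curves
cross level sets obliquely, and the hulls can be nearly flat.
Lemma~\ref{lem:envelope} deals with this by combining a mean-width potential
with an induction on dimension. The separate treatment of thin and thick sets
resembles arguments for chasing nested convex bodies \citep{abcgl}.

Section~\ref{sec:model} sets up the model and characterizes the multiplier.
Section~\ref{sec:example} works through an example. Section~\ref{sec:main}
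contains the two characterizations, and Section~\ref{sec:which} asks which
steady state is reached. All proofs are in the Appendix.

\section{The General Model}\label{sec:model}

The state $\omega$ lies in a finite set $\Omega$. The principal (he) and the
agent (she) have commonly known priors $\mu_P$ and $\mu_A$, both of full support.
Time is continuous and the horizon is infinite. The principal commits to a signal
process. The agent chooses a stopping time $\tau$ and an action $a$, and she
breaks ties in his favor. Her payoff is $e^{-\delta_A\tau}\hat u(\omega,a)$, or
zero if she never stops, and his is $\int_0^\tau e^{-\delta_Pt}dt$. Here
$\delta_A>0$ and $\delta_P\ge0$. We choose the unit of time so that $\delta_A=1$,
and write
\[
\rho=\delta_P/\delta_A .
\]
For $x\in\R^\Omega_+$ let $v(x)=\sup_a\sum_\omega x(\omega)\hat u(\omega,a)$ and
$|x|=\sum_\omega x(\omega)$. Let $w(\omega)=\sup_a\hat u(\omega,a)$. Stopping at
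date $t$ with belief $\mu$ is worth $e^{-t}v(\mu)$ to the agent. Our only
assumption is that the decision is worth making and that information is worth
having.

\begin{assumption}\label{as}
The function $v$ is finite and continuous, $v(x)>0$ for $x\ne0$, and
$v(\mu_A)<\sum_\omega\mu_A(\omega)w(\omega)$.
\end{assumption}

The agent's preferences are unchanged if we divide her payoffs in state $\omega$
by $w(\omega)$ and multiply her prior weight on $\omega$ by $w(\omega)$. We do so
and keep the symbol $v$, which now equals $1$ at each unit vector. Define
\[
\bar y(\omega)=w(\omega)\mu_A(\omega),\qquad
b(\omega)=\frac{\mu_P(\omega)}{\bar y(\omega)},\qquad
\phi(x)=|x|-v(x).
\]
We call $b(\omega)$ the \emph{index} of $\omega$. It is low when the agent cares
about $\omega$ much more than the principal does. A \emph{top state} is one whose
index equals $\bar b=\max b$. The function $\phi$ is the value of full
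information. It is concave, nonnegative and homogeneous of degree one, hence
superadditive and nondecreasing. Assumption~\ref{as} gives $\phi(\bar y)>0$ and
$\vlow:=\min_{|x|=1}v(x)>0$.

\subsection{Solving the Model}

A \emph{path} is a right-continuous, nonincreasing map
$y:[0,\infty)\to\R^\Omega_+$. It is \emph{feasible} if $y_0\le\bar y$, and we
then set $y_{0-}=\bar y$. The interpretation is
$y_t(\omega)=\bar y(\omega)\Pr(\tau>t\mid\omega)$. Let
\[
U(y)=\int_0^\infty e^{-\rho t}\ip{b}{y_t}dt,\qquad
Z_t(y)=\int_t^\infty e^{-(s-t)}|y_s|\,ds,\qquad
\sigma_t(y)=\phi(y_t)-Z_t(y).
\]
Thus $U$ is the principal's payoff, $Z_t$ is the agent's cost of the remaining
delay, and $\sigma_t$ is her surplus from staying. A path is \emph{obedient} if
$\sigma_t(y)\ge0$ for all $t$. The principal solves
\begin{equation}\tag{P}\label{P}
\max\{U(y):\ y\text{ is feasible and obedient}\}.
\end{equation}

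\begin{lem}\label{lem:reduction}
Every signal process, with a best response to it, generates a feasible and
obedient path. Every such path is generated by a process that announces the
state at a random date and is otherwise silent. Obedient paths converge to $0$,
and \eqref{P} has a solution.
\end{lem}

We describe policies through this direct implementation. A fall in $y(\omega)$
means that $\omega$ is being \emph{revealed}, and $\omega$ is \emph{withheld} on
an interval if $y(\omega)$ is constant there. For an optimal path $y$ we write
\[
T=\sup\{t:y_t\ne0\}\in(0,\infty],\qquad z_t=Z_t(y),\qquad
V_t=\int_t^\infty e^{-\rho(s-t)}\ip{b}{y_s}ds .
\]
For $t<T$, let $S_t$ be the support of $y_t$ and let $\mu_t=y_t/|y_t|$. This is
the belief of an agent who has heard nothing, reweighted by $w$; we simply call
it her belief.

Let $\Y$ be the set of feasible paths with $\sigma_t\ge0$ for all large $t$. It
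contains every feasible path that vanishes after some date. For a locally finite
nonnegative measure $\Lambda$ on $[0,\infty)$, define
\[
\Lag(y)=U(y)+\int e^{-t}\sigma_t(y)\,d\Lambda(t),\qquad
k_t=e^{(\rho-1)t}\Lambda([0,t]).
\]

\begin{thm}\label{thm:mult}
A feasible and obedient path $y$ solves \eqref{P} if and only if there is a
$\Lambda$ such that $y$ maximizes $\Lag$ over $\Y$ and
$\int e^{-t}\sigma_t(y)d\Lambda=0$. For every such $\Lambda$,
\begin{equation}\label{eq:k}
k_t=\frac{\ip{b}{y_t}-\rho V_t}{|y_t|-z_t}\qquad\text{for all }t<T,
\end{equation}
and $k$ is positive and nondecreasing on $[0,T)$.
\end{thm}

The number $k_t$ is the price to the principal of a unit of the agent's
patience. It is best read as a clock: we will see that a state is never revealed
before $k_t$ has reached its index.

\section{A Simplified Example}\label{sec:example}

There are three states, the common prior is $(\frac12,\frac14,\frac14)$, and
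$\rho=\frac12$. The agent has three actions, with the following payoffs.
\[
\begin{array}{c|ccc}
 &\omega=1&\omega=2&\omega=3\\\hline
a_0&7/8&3/4&1\\
a_1&1&1/4&1/4\\
a_2&5/8&1&6/25
\end{array}
\]
Here $w\equiv1$ and $b\equiv1$, and
\[
\phi(x)=\min\Big\{\tfrac18x(1)+\tfrac14x(2),\ \tfrac34x(2)+\tfrac34x(3),\
\tfrac38x(1)+\tfrac{19}{25}x(3)\Big\}.
\]

\begin{prop}\label{prop:example}
This problem has a unique optimal path. State $3$ is revealed with certainty at
date $0$. Until $t^*=\frac17\log\frac{20}{13}$, state $2$ is withheld and state
$1$ is revealed gradually. From $t^*$ on, the belief is $(\frac12,\frac12,0)$ and
both remaining states are revealed at rate $13/3$.
\end{prop}

The policy has two phases, as in SSS. In their model, however, a common prior
leads to the belief at which information is most valuable. Here the long-run
belief has $\phi=3/16$, while the belief $(0,\frac{76}{101},\frac{25}{101})$ has
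$\phi=19/101>3/16$.

The reason is that revelation cannot be undone. At the prior the agent would
choose $a_0$, which is also best in state $3$. Doubt about state $3$ therefore
does nothing to hold her at first, and keeping that doubt alive uses up her
patience. It would become useful after $t^*$, but too late to repay the cost.

\section{Catering to the Bias}\label{sec:main}

We now return to the general model. As with two states, the form of the solution
depends on which player is more patient.

\subsubsection*{More Patient Agent}

A \emph{silent spell} is a maximal open subinterval of $(0,T)$ on which $y$ is
constant. Let $m$ be the number of distinct values taken by the index $b$.

\begin{thm}\label{thm:agent}
Suppose that $\rho\ge1$, and let $y$ be optimal. There is a finite date
$t^*\le T$ such that no top state is revealed before $t^*$, and $y_{t^*}$
vanishes on all other states. If $\rho>1$, then moreover:
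\begin{enumerate}
\item Engagement has a finite deadline $T=t^*$, and the top states are revealed
exactly at $T$.
\item State $\omega$ is not revealed before
$T-\frac{1}{\rho-1}\log\frac{\bar b}{b(\omega)}$.
\item There are at most $m$ silent spells. Each ends with a jump of $y$. The
states revealed in this jump share one index and have not been revealed before,
and this index rises strictly from one spell to the next.
\item The agent is indifferent, $\sigma_t(y)=0$, at every date that is neither in
a spell nor the end of one.
\end{enumerate}
For all $\rho>1$ and $m\ge1$ there is a problem whose optimal path has $m$ spells
and reveals every state exactly at the date in part 2.
\end{thm}

In the original units, all news falls in a window of length at most
$\log(\max b/\min b)/(\delta_P-\delta_A)$, whatever the decision problem. Parts 2
and 3 show that, for $\rho>1$, revealing everything at a single date is optimal
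if and only if $b$ is constant. This extends Proposition~1 of SSS.

Suppose there are two states with different indices. A spell cannot end with the
top state. That state would be the only one left during the spell, and an agent
who knows the state does not wait. A spell that ends with the other state must
be the initial one. So a silence, possibly empty, is followed by indifference up
to the deadline, with only the low-index state revealed before then. This is the
shape found in Proposition~3 of SSS. With more states, silence can return.

\subsubsection*{More Patient Principal}

Now let $\rho<1$. Suppose the principal holds the belief at $\mu$ by revealing
all states at a common rate. The slowest obedient rate is $v(\mu)/\phi(\mu)$, and
it gives him $R(\mu)$ per unit of the agent's delay cost, where
\begin{equation}\label{eq:R}
R(x)=\frac{\ip{b}{x}}{\rho|x|+(1-\rho)v(x)} .
\end{equation}
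For $S\subset\Omega$, let $\Delta(S)$ be the set of beliefs carried by $S$, and
let $K(S)=\max_{\Delta(S)}R$.

\begin{defn}
A belief $\mu$ is \emph{steady} if $R(\mu)=K(\operatorname{supp}\mu)$.
\end{defn}

\begin{thm}\label{thm:principal}
Suppose that $0\le\rho<1$, and let $y$ be optimal. The agent is indifferent at
every date, and there is a \emph{finite} date $t^*\le T$ with the following
properties.
\begin{enumerate}
\item For each $t<t^*$, the belief $\mu_t$ is not steady, and some state in $S_t$
is withheld on a neighborhood of $t$.
\item If $t^*<T$, then $\mu_t$ maximizes $R$ over $\Delta(S_{t^*})$ for all
$t\in[t^*,T)$. It is optimal to continue from $t^*$ by revealing all states at
the constant rate $v(\mu_{t^*})/\phi(\mu_{t^*})$. If the maximizer is unique,
then $y$ does exactly this.
\item If $t^*=T$, then no top state is revealed before $T$. The limit belief
$\mu_{T-}$ is carried by the top states, has $\phi(\mu_{T-})=0$, and maximizes
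$R$ over $\Delta(S_t)$ for all $t<T$ close to $T$.
\end{enumerate}
\end{thm}

Part 3 is the many-state form of the extreme catering in Proposition~5 of SSS.
The maximizer in part 2 is unique whenever $v$ is strictly convex on beliefs.

The proof follows the ratio $J_t=V_t/z_t$. By Theorem~\ref{thm:mult}, $J$ grows
at a rate proportional to $J_t-k_t$, and this gap vanishes exactly at steady
beliefs. This rules out cycles. It does not rule out an endless approach, in
which the principal switches among the states infinitely often and gains less
each time. To exclude that, we show that the curve $y_t/z_t$ would have to move
forever across supporting hyperplanes of its own future, at a speed bounded away
from zero. In finite dimension a bounded curve cannot do this
(Lemmas~\ref{lem:curve} and~\ref{lem:envelope}).

\section{Which Steady State Is Reached?}\label{sec:which}

Let $\rho<1$. Call $\mu_{t^*}$ in part 2 of Theorem~\ref{thm:principal}, or
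$\mu_{T-}$ in part 3, the \emph{final belief}. It maximizes $R$ over the states
that survive. Proposition~\ref{prop:example} shows that it need not maximize $R$
over $\Delta(\Omega)$. The proof of the theorem also shows that the final value
of $R$ is at least $R(\bar y)$. So in the example, a common prior close to
$(0,\frac{76}{101},\frac{25}{101})$ leads to a different final belief, although
$b$, $v$ and $\rho$ are the same.

Two conditions restore the global maximum. Recall that $v$ is \emph{submodular}
if $v(x\vee x')+v(x\wedge x')\le v(x)+v(x')$ for all $x,x'\in\R^\Omega_+$.
Examples are guessing the state, $v(x)=\max_\omega x(\omega)$, and the spherical
score, $v(x)=\|x\|_2$.

\begin{prop}\label{prop:global}
Suppose that $\rho<1$, and let $y$ be optimal. Let $x$, with $0\ne x\le\bar y$,
satisfy $R(x)=K(\Omega)$.
\begin{enumerate}
\item If $v$ is submodular, then the final belief maximizes $R$ over
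$\Delta(\Omega)$. Moreover $y_t\ge x$ for all $t<t^*$, and
\[
t^*\le\frac{\phi(\bar y)-\phi(x)}{\vlow\,|x|}.
\]
\item If $\rho=0$ and $T=\infty$, then the final belief maximizes $R$ over
$\Delta(\Omega)$, whatever $v$ is.
\end{enumerate}
\end{prop}

In part 1, scale $x$ up until it meets $\bar y$ in some coordinate. That state is
the one most underrepresented relative to the steady state, and it is withheld
throughout the transition.

With two states, $v$ is always submodular. Indeed, if $x$ and $x'$ are not
ordered, then $x\vee x'=\alpha x+\alpha'x'$ and
$x\wedge x'=(1-\alpha)x+(1-\alpha')x'$ for some $\alpha,\alpha'\in[0,1]$, and $v$
is sublinear. So only one state is revealed during the transition, and
indifference determines its rate. Suppose also that $w$ is constant and $v$ is
differentiable. Write $\mu$ and $\pi$ for the probabilities that the agent and
the principal assign to one of the states. The first-order condition for an
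interior maximum of \eqref{eq:R} is
\[
\pi=\mu+\frac{\mu(1-\mu)v'(\mu)}{v(\mu)+\rho/(1-\rho)} .
\]
This is the frontier of SSS, and we recover their Propositions~2 and~4.

\section{Conclusion}

The main features of the two-state engagement problem hold for every finite
state space and need no regularity of the decision problem. An impatient
principal works toward a deadline, and a patient one completes his transition in
finite time. With more states, silence can recur, and an early revelation can
determine which steady state is reached.

We have not given a closed form for the path followed during the transition when
there are more than two states, and our proof gives no explicit bound on its
length unless $v$ is submodular. We have also taken the agent's prior to be
known. Whether the transition is finite when priors are private, as in Section~6
of SSS, remains open.

\newpage
\appendix
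\section{Proofs}

For every path, $Z_t$ is Lipschitz and $0\le Z_t\le|y_t|$. Its right derivative
is $\dot Z_t=Z_t-|y_t|$. Likewise $\dot V_t=\rho V_t-\ip{b}{y_t}$. The function
$\phi(y_t)$ is right-continuous and nonincreasing. Hence $\sigma_t$ is lower
semicontinuous, and the \emph{slack set} $\{t:\sigma_t>0\}$ is open in
$[0,\infty)$. The \emph{tail} of $y$ at $s$ is the path $t\mapsto y_{s+t}$. Tails,
sums and nonnegative multiples of obedient paths are obedient.

\subsection{Proof of Lemma \ref{lem:reduction}}

\begin{proof}
Let $\tau$ be a best response and $y$ the path it generates. The principal's
payoff is $U(y)$. The agent's payoff on the event $\{\tau>t\}$ is at most what
she would get if she learned the state at $\tau$, namely
\[
\sum_\omega\bar y(\omega)\,\mathbb{E}\big[e^{-\tau}\mathbf 1_{\{\tau>t\}}
\mid\omega\big]=e^{-t}(|y_t|-Z_t).
\]
Stopping at $t$ on this event gives her at least $e^{-t}v(y_t)$, by Jensen's
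inequality. So $\sigma_t\ge0$.

Conversely, let $y$ be feasible and obedient. Announce the state at a date whose
survival function in state $\omega$ is $y_t(\omega)/\bar y(\omega)$. After the
announcement the agent stops at once. Her only remaining choice is a date $t$ at
which to quit if she has heard nothing. Compared with waiting, this loses
$e^{-t}\sigma_t\ge0$.

Along an obedient path,
\begin{equation}\label{eq:decay}
-\dot Z_t=|y_t|-Z_t\ge v(y_t)\ge\vlow|y_t|\ge\vlow Z_t .
\end{equation}
Thus $\int_t^\infty|y_s|ds\le Z_t/\vlow\le e^{-\vlow t}|y_0|/\vlow$, and
$y_t\to0$. By Helly's selection theorem, a maximizing sequence for \eqref{P} has
a subsequence that converges almost everywhere to a feasible path. The uniform
tail bound gives convergence of $U$ and of each $Z_t$. The limit is obedient at
almost every date, hence at every date by right-continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}

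\begin{proof}
If such a $\Lambda$ exists and $y'$ is feasible and obedient, then
$U(y')\le\Lag(y')\le\Lag(y)=U(y)$. For the rest of the proof let $y$ be optimal.

\emph{Step 1: existence of $\Lambda$.} For an integer $H\ge1$, let $\Y_H$ be the
set of feasible paths that vanish from date $H$ on. It is convex, and it is
compact in $L^1([0,H])$ by Helly's theorem. For nonnegative
$\gamma\in L^\infty([0,H])$ put
\[
F(y',\gamma)=U(y')+\int_0^He^{-t}\sigma_t(y')\gamma_t\,dt .
\]
This function is continuous in each argument, concave in the first and affine in
the second. Both range over convex sets and the first set is compact, so the
minimax theorem of \citet{sion} gives
$\inf_\gamma\max_{y'}F=\max_{y'}\inf_\gamma F$. The inner infimum on the right is
$U(y')$ if $y'$ is obedient and $-\infty$ otherwise. So there is $\gamma^H$ with
$F(\cdot,\gamma^H)\le U(y)+1/H$ on $\Y_H$.

Choose $\lambda>0$ with $|\bar y|/(1+\lambda)<\phi(\bar y)$. For each integer
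$h$, the path $e^{-\lambda t}\bar y\,\mathbf 1_{\{t<h\}}$ has $\sigma_t$ bounded
below by a positive constant on $[0,h)$. Hence $\int_0^h\gamma^H$ is bounded
uniformly in $H\ge h$. Along a subsequence, the measures $\gamma^H_tdt$ converge
vaguely on $[0,\infty)$ to a locally finite measure $\Lambda$. For $y'\in\Y_h$,
the function $\phi(y'_t)$ is nonnegative and lower semicontinuous, and $Z_t(y')$
is continuous with compact support. Therefore
$\Lag(y')\le\liminf_HF(y',\gamma^H)\le U(y)$.

Now take any $y'\in\Y$. Setting it to zero from date $h$ on can only raise
$\sigma$ on $[0,h)$. So
\[
\int_0^he^{-\rho t}\ip{b}{y'_t}dt+\int_{[0,h)}e^{-t}\sigma_t(y')\,d\Lambda\le U(y).
\]
Monotone convergence gives $\Lag(y')\le U(y)$. Taking $y'=y$ shows that
$\int e^{-t}\sigma_t(y)d\Lambda=0$ and that $y$ maximizes $\Lag$.

\emph{Step 2: a perturbation inequality.} Fix any $\Lambda$ as in the theorem.
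The function $k$ is right-continuous, locally bounded and upper semicontinuous.
Let $s>0$, and let $y'$ be a feasible path whose tail $x$ at $s$ is obedient. By
Fubini's theorem,
\[
\int_{[0,s)}e^{-t}Z_t(y')\,d\Lambda=\int_0^se^{-\rho t}k_t|y'_t|\,dt
+e^{-\rho s}k_{s-}Z_0(x),
\]
and similarly for $y$. The contribution of $[s,\infty)$ to the integral against
$\Lambda$ is nonnegative in $\Lag(y')$ and zero in $\Lag(y)$. Hence
$\Lag(y')\le\Lag(y)$ implies
\begin{multline}\label{eq:pert}
\int_0^se^{-\rho t}\ip{b-k_t\mathbf 1}{y'_t-y_t}dt
+\int_{[0,s)}e^{-t}\big[\phi(y'_t)-\phi(y_t)\big]d\Lambda\\
+e^{-\rho s}\Big[\big(U(x)-k_{s-}Z_0(x)\big)-\big(V_s-k_{s-}z_s\big)\Big]\le0 .
\end{multline}
The second term is nonnegative whenever $y'\ge y$ on $[0,s)$. We record three
consequences, which are used in all later proofs.

\begin{itemize}
\item[(A)] \emph{If $x$ is obedient and $x_0\le y_t$, then
$U(x)-k_tZ_0(x)\le V_t-k_tz_t$. In particular $k_tz_t\le V_t$.}

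Fix $\eps\in(0,1)$. For $s>t$ close to $t$ we have $(1-\eps)x_0\le y_s$. Apply
\eqref{eq:pert} to the path that equals $y$ before $s$ and has tail $(1-\eps)x$.
Let $s\downarrow t$ and then $\eps\downarrow0$.

\item[(B)] \emph{If $k<b(\omega)$ on $[0,t]$, then $y_t(\omega)=\bar y(\omega)$.}

By right-continuity, $k<b(\omega)$ on $[0,s)$ for some $s>t$. Raise $y(\omega)$
to $\bar y(\omega)$ on $[0,s)$. The first term of \eqref{eq:pert} is positive
unless this changes nothing.

\item[(C)] \emph{If $\Lambda(\{t\})>0$, then $\phi(y_t)=\phi(y_{t-})$.}

Replace $y$ by $y_{t-}$ on $[t,s)$ and let $s\downarrow t$. Then \eqref{eq:pert}
gives $\Lambda(\{t\})[\phi(y_{t-})-\phi(y_t)]\le0$.
\end{itemize}

\emph{Step 3: the formula.} Let $t<T$ and $s>t$. Applying (A) to the tail of $y$
at $s$ gives
\begin{equation}\label{eq:chord}
V_t-V_s\ge k_t(z_t-z_s).
\end{equation}
For the reverse inequality we insert a pause. Let $y'$ equal $y$ on $[0,t)$ and
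$y_t$ on $[t,s)$, and let its tail at $s$ be the tail of $y$ at $t$. By
right-continuity the first term of \eqref{eq:pert} is $o(s-t)$. So
$V_t-V_s\le k_{s-}(z_t-z_s)+o(s-t)$. Divide both inequalities by $s-t$ and let
$s\downarrow t$. We obtain $\dot V_t=k_t\dot z_t$, which is \eqref{eq:k}. The
denominator in \eqref{eq:k} is positive by \eqref{eq:decay}. The numerator is
positive because $y$ decreases to $0$.

\emph{Step 4: monotonicity.} Inequality \eqref{eq:chord} now reads
$\int_t^s(k_u-k_t)(-\dot z_u)du\ge0$ for all $t<s<T$. Suppose that $k_s<k_r$ for
some $r<s<T$. By upper semicontinuity, $k$ has a last maximizer $t$ on $[r,s]$,
and $t<s$. Then $k_u<k_t$ on $(t,s]$, so the integral is negative. This is a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

\begin{proof}
Let $y_t(3)=0$ for all $t$. For $t\le t^*$ let $y_t(2)=\frac14$ and
$y_t(1)=\frac57e^{-7t}-\frac3{14}$, which falls from $\frac12$ to $\frac14$. For
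$t\ge t^*$ let $y_t(1)=y_t(2)=\frac14e^{-13(t-t^*)/3}$. Put
\[
r_t=\begin{cases}(\frac18,\frac14,0)&t<t^*,\\[2pt]
(\frac3{16},\frac3{16},\frac{19}{100})&t\ge t^*,\end{cases}
\qquad
k_t=\begin{cases}\frac{16}{15}+(\frac{32}{29}-\frac{16}{15})e^{15(t-t^*)/2}
&t<t^*,\\[2pt] \frac{32}{29}&t\ge t^*.\end{cases}
\]
The first value of $r$ is the first linear form in the definition of $\phi$. The
second is the average of the first and third forms, with weights $\frac34$ and
$\frac14$. So $\phi\le\ip{r_t}{\cdot}$, and direct substitution shows equality at
$y_t$. The bounded continuous function $\phi(y_t)$ has derivative
$\phi(y_t)-|y_t|$, so it equals $Z_t(y)$. Thus $y$ is obedient.

The measure $\Lambda$ that corresponds to $k$ has an atom $k_0$ at $0$ and the
positive density $e^{t/2}(\dot k_t+k_t/2)$. For any feasible and obedient $y'$,
\begin{align*}
U(y')&\le U(y')+\int e^{-t}\big[\ip{r_t}{y'_t}-Z_t(y')\big]d\Lambda\\
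&=k_0\ip{r_0}{y'_0}+\int_0^\infty e^{-t/2}\ip{\psi_t}{y'_t}dt ,
\end{align*}
with equality for $y'=y$. Here $\psi_t=(1-k_t)\mathbf 1+(\dot k_t+k_t/2)r_t$. It
equals $(0,k_t-1,1-k_t)$ before $t^*$ and $(0,0,\frac1{725})$ after $t^*$.

The contributions of states $1$ and $2$ to the last line are largest exactly when
$y'_0(1)=\frac12$ and $y'(2)=\frac14$ on $[0,t^*)$. For state $3$, we have
$k\ge\frac{16}{15}$ and $e^{t^*/2}-1>\frac1{40}>\frac{15}{725}$. Hence
\[
\int_0^\infty e^{-t/2}\psi_t(3)dt\le-\tfrac2{15}(1-e^{-t^*/2})
+\tfrac2{725}e^{-t^*/2}<0,
\]
and so the integral over $[0,s)$ is negative for every $s>0$. The function
$y'(3)$ is a nonnegative mixture of indicators of such intervals. Its
contribution is therefore negative unless $y'(3)\equiv0$. This proves that $y$ is
optimal.

Any optimal $y'$ must meet the conditions just found, and must have
$Z_t(y')=\phi(y'_t)=\ip{r_t}{y'_t}$ for all $t$. After $t^*$ the last equality
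forces $y'_t(1)=y'_t(2)$. So $y'_t$ is determined by $Z_t(y')$ at every date. The
equation $\dot Z=Z-|y'|$ with $Z_0=\frac18$ then gives $y'=y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:agent}}

\begin{proof}
Let $t^*$ be the infimum of the dates at which $y_t(\omega)<\bar y(\omega)$ for
some top state $\omega$. It is finite because $y_t\to0$, and $t^*\le T$. For
$t<T$, (A) and $\rho\ge1$ give
\begin{equation}\label{eq:top}
k_tz_t\le V_t\le\bar b\int_t^\infty e^{-\rho(s-t)}|y_s|\,ds\le\bar bz_t .
\end{equation}
If $t^*<t<T$, then $k_t\ge\bar b$ by (B) and the monotonicity of $k$. So
equality holds throughout \eqref{eq:top}. This requires $\rho=1$, and it requires
$y_t$ to be carried by the top states. Letting $t\downarrow t^*$ proves the first
claim when $t^*<T$. When $t^*=T$ the claim holds because $y_T=0$. We have also
shown that $t^*=T$ if $\rho>1$, which is part 1.

From now on $\rho>1$. Then $k_s\ge e^{(\rho-1)(s-t)}k_t$ for all $s\ge t$, so $k$
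is strictly increasing on $[0,\infty)$ and unbounded. By \eqref{eq:top},
$k_t\le\bar be^{-(\rho-1)(T-t)}$ for $t<T$. Part 2 follows from (B).

For parts 3 and 4, put $t_\omega=\inf\{t:k_t\ge b(\omega)\}$. By (B),
$y(\omega)=\bar y(\omega)$ on $[0,t_\omega)$. The slack set is $\Lambda$-null. It
does not contain $0$, since $\Lambda(\{0\})=k_0>0$. Let $(t_1,t_2)\subset(0,T)$ be
one of its components.

Suppose that $\max\{t_1,t_\omega\}<t<t_2$. Lower $y(\omega)$ to $y_{t_2}(\omega)$
on $[t,t_2)$, and apply \eqref{eq:pert} with $s=t_2$. The second and third terms
vanish, and $k>b(\omega)$ on $[t,t_2)$. So this modification must change nothing.
It follows that on $(t_1,t_2]$ the only possible change in $y(\omega)$ is a jump
at $t_\omega$. In particular, $y$ is piecewise constant there.

On any subinterval of $(0,T)$ where $y$ is constant, $\sigma$ is strictly
increasing, by \eqref{eq:decay}. Hence $\sigma_{t_2-}>0=\sigma_{t_2}$. So
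$\phi(y_t)$ jumps at $t_2$, and $\Lambda(\{t_2\})=0$ by (C). Thus $k$ is
continuous on $(t_1,t_2]$. If $y(\omega)$ jumps at a date $t$ in this interval,
then $t=t_\omega$ and $k_t=b(\omega)$.

Every silent spell lies in a component of the slack set, because $\sigma$ is
nonnegative and strictly increasing on it. It therefore ends at one of these
jumps. Since $k$ is strictly increasing, part 3 follows. Each component consists
of spells and their end dates, which gives part 4.

\emph{Sharpness.} Let $\Omega=\{1,\dots,m\}\times\{0,1\}$, with $\mu_A$ uniform.
The agent earns $1$ if she guesses the second coordinate correctly and $0$
otherwise. Choose $\mu_P$ so that $b(i,0)=b(i,1)=b_i$, where $b_1<\dots<b_m$. Put
$T_i=T-\frac1{\rho-1}\log(b_m/b_i)$, with $T$ defined by
$\frac1m\sum_ie^{-T_i}=\frac12$. If the $b_i$ are close to $1$, then all $T_i$ are
close to $\log2$, so that $T_1>0$ and $T-T_1<\frac12$.

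Let $y$ reveal the states $(i,0)$ and $(i,1)$ at date $T_i$. Then
$\phi(y_t)=|y_t|/2$ and $Z_0=\frac12$. The function $Z$ decreases on $[0,T_1]$,
and $Z_t\le(T-t)|y_t|$ on $[T_1,T]$. So $y$ is obedient. Let
$\kappa=b_me^{-(\rho-1)T}$. Every feasible and obedient $y'$ has
$Z_0(y')\le\phi(\bar y)=\frac12$, and therefore
\[
U(y')\le\frac\kappa2+\int_0^\infty e^{-\rho t}
\ip{b-\kappa e^{(\rho-1)t}\mathbf 1}{y'_t}dt .
\]
Equality holds for $y$. Since $b_i-\kappa e^{(\rho-1)t}$ changes sign at $T_i$,
the path $y$ uniquely maximizes the right side.
\end{proof}

\subsection{Proof of Theorem \ref{thm:principal}}

The last step of the proof uses the following lemma, which is proved in
Section~\ref{app:curve}.

\begin{lem}\label{lem:curve}
Let $c,L>0$. There is no bounded map $\xi:[0,\infty)\to(0,\infty)^d$ with the
following properties: $|\xi_t|\ge1$ for all $t$; $e^{-Lt}\xi_t$ is nonincreasing;
and for almost every $t$ there is $q_t\in\R^d_+\setminus\{0\}$ such that
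\begin{equation}\label{eq:curve}
\ip{q_t}{\xi_s-\xi_t}\ge0\ \text{ for all }s\ge t,\qquad\qquad
\ip{q_t}{\dot\xi_t}\ge c\ip{q_t}{\xi_t}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:principal}]
\emph{Step 1: indifference.} By Theorem~\ref{thm:mult},
$\Lambda([0,t])=e^{(1-\rho)t}k_t$ is strictly increasing on $[0,T)$. The slack set
is an open, $\Lambda$-null subset of $[0,T)$, so it is empty. Thus
$z_t=\phi(y_t)$ and $\dot z_t=-v(y_t)$.

\emph{Step 2: the meaning of $K$.} For $t<T$ and $S=S_t$, we claim that
\begin{equation}\label{eq:K}
K(S)=\sup\{U(x)/Z_0(x):\ x\text{ is a nonzero obedient path carried by }S\}.
\end{equation}
For such a path, the definition of $K$ and obedience give
\[
\ip{b}{x_s}\le K(S)\big[|x_s|-(1-\rho)\phi(x_s)\big]\le
K(S)\big[\rho Z_s(x)-\dot Z_s(x)\big].
\]
Integrating against $e^{-\rho s}$ yields $U(x)\le K(S)Z_0(x)$. Conversely, if
$\phi(x_0)>0$, the stationary path $x_s=e^{-sv(x_0)/\phi(x_0)}x_0$ has
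$Z_s(x)=\phi(x_s)$ and $U(x)=R(x_0)\phi(x_0)$. Since $\phi$ is concave and
$\phi(y_t)>0$, it is positive on the relative interior of $\Delta(S)$. Continuity
of $R$ now gives \eqref{eq:K}.

\emph{Step 3: steady beliefs.} For $t<T$, let $J_t=V_t/z_t$ and
$\lambda_t=v(y_t)/z_t\ge\vlow$. Formula \eqref{eq:k} gives
\begin{equation}\label{eq:J}
\dot J_t=\lambda_t(J_t-k_t),\qquad
R(y_t)=\frac{v(y_t)k_t+\rho z_tJ_t}{v(y_t)+\rho z_t}.
\end{equation}
Together with (A) and \eqref{eq:K}, this implies
\begin{equation}\label{eq:chain}
k_t\le R(y_t)\le J_t\le K(S_t),
\end{equation}
and $J$ is nondecreasing. Also $J_0\ge R(\bar y)$, because the stationary path
from $\bar y$ is feasible and $z_0\le\phi(\bar y)$.

We claim that $\mu_t$ is steady if and only if $k_t=J_t$. If it is steady, then
$R(y_t)=J_t$ by \eqref{eq:chain}, so $k_t=J_t$ by \eqref{eq:J}. If $k_t=J_t$, then
(A) and scaling give $U(x)\le k_tZ_0(x)$ for every obedient $x$ carried by $S_t$.
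So $K(S_t)\le k_t$, and all terms in \eqref{eq:chain} are equal.

Let $t^*$ be the first date $t<T$ with $k_t=J_t$, and let $t^*=T$ if there is
none. A first date exists by right-continuity. For $t\in[t^*,T)$,
\[
K(S_{t^*})=k_{t^*}\le k_t\le R(y_t)\le J_t\le K(S_t)\le K(S_{t^*}),
\]
so all these terms are equal. The stationary path from $y_{t^*}$ has the same
delay cost $z_{t^*}$ and the same value $R(y_{t^*})z_{t^*}=V_{t^*}$ as the tail of
$y$. It is therefore an optimal continuation. If the maximizer is unique, then
$\mu_t$ is constant, and Step 1 determines the rate. This proves part 2.

\emph{Step 4: a state is withheld.} Let $t<t^*$, and suppose that no state in
$S_t$ is withheld on a neighborhood of $t$. For small $h>0$ put
$r=\max\{t-h,0\}$ and $s=t+h$. Then $y_s<y_r$ in every coordinate of $S_t$, so
$(1+\eps)y_s\le y_r$ for some $\eps>0$. Define $y'$ to be $y$ before $r$,
$y\vee(1+\eps)y_s$ on $[r,s)$, and $(1+\eps)y$ from $s$ on. The first term of
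\eqref{eq:pert} is at least $-C\eps h$, for a constant $C$ that does not depend on
$h$ or $\eps$. Hence $e^{-\rho s}(V_s-k_{s-}z_s)\le Ch$. Letting $h\downarrow0$
gives $J_t\le k_t$, which contradicts $t<t^*$. This proves part 1.

\emph{Step 5: the case $t^*=T<\infty$.} Let $S$ be the common value of $S_t$ for
$t$ close to $T$, and let $\beta=\max_Sb$. Take an obedient path $x$ carried by
$S$. For small $\eps$, let $y'$ equal $y\vee\eps x_0$ before $T$ and have tail
$\eps x$ at $T$. Before $T$, the paths $y'$ and $y$ differ by at most
$\eps|x_0|$, on a set of dates whose length tends to $0$ with $\eps$. So the first
term of \eqref{eq:pert} is $o(\eps)$, and we obtain $U(x)\le k_{T-}Z_0(x)$. By
\eqref{eq:K}, $K(S)\le k_{T-}$.

For $t$ close to $T$ we have $V_t\le\beta\int_t^T|y_s|ds\le\beta e^{T-t}z_t$.
Also $R$ equals $b(\omega)$ at the unit vector of $\omega$. Therefore
\[
K(S)\le k_{T-}\le J_{T-}\le\beta\le K(S).
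\]
It follows that $k_t<J_t\le\beta\le\bar b$ for all $t<T$. By (B), no top state is
revealed before $T$. Hence $\beta=\bar b$ and $y_{T-}\ne0$. Now
$\bar b=J_{T-}=\ip{b}{y_{T-}}/|y_{T-}|$, so $y_{T-}$ is carried by the top states.
Finally $\phi(y_{T-})=z_T=0$, and so $R(y_{T-})=\bar b=K(S)$. This proves part 3.

\emph{Step 6: $t^*$ is finite.} Suppose that $t^*=T=\infty$. Then $J>k$, so $J$
is strictly increasing. Both functions are monotone and bounded by $K(\Omega)$.
Since $\dot J\ge\vlow(J-k)$, they have the same limit $J_\infty$. For large $t$
the support $S_t$ is a fixed set $S$. Let $\beta=\max_Sb$. Since $y_t\to0$, (B)
gives $k_t\ge\beta$ for large $t$. Thus $J_\infty>\beta$. For large $t$ we have
\[
k_t\le R(y_t)\le\frac{\beta|y_t|}{|y_t|-z_t},\qquad\text{that is,}\qquad
\frac{z_t}{|y_t|}\ge1-\frac{\beta}{k_t}.
\]
So $\xi_t=y_t/z_t\in(0,\infty)^S$ is bounded on some half-line $[t_0,\infty)$, and
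$|\xi_t|\ge1$. The rate $\lambda_t=|\xi_t|-1$ at which $z$ decays is bounded
there by some $L$. Hence $e^{-Lt}\xi_t$ is nonincreasing.

Fix $t>t_0$, and define on $\R^S_+$
\[
Q(\eta)=\sup\{U(x)-k_tZ_0(x):\ x\text{ is obedient and }x_0\le\eta\}.
\]
This function is finite, nonnegative, homogeneous and superadditive, hence
concave. Let $q_t$ be a supergradient at the interior point $y_t$. By
homogeneity, $\ip{q_t}{\eta}\ge Q(\eta)$ for all $\eta$, with equality at $y_t$.
In particular $q_t\ge0$. The tail of $y$ at any $s\ge t_0$ shows that
$Q(y_s)\ge V_s-k_tz_s$. By (A), equality holds at $s=t$. Dividing by $z_s$, we get
\[
\ip{q_t}{\xi_s}\ge J_s-k_t\quad\text{for all }s\ge t_0,\qquad
\text{with equality at }s=t .
\]
Since $J_t>k_t$, we have $q_t\ne0$. Since $J$ is increasing,
$\ip{q_t}{\xi_s-\xi_t}\ge0$ for $s\ge t$. For almost every $t$, both $\xi$ and $J$
are differentiable at $t$. The two sides of the last display then have the same
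derivative at $s=t$, so
\[
\ip{q_t}{\dot\xi_t}=\dot J_t=\lambda_t(J_t-k_t)\ge\vlow\ip{q_t}{\xi_t}.
\]
This contradicts Lemma~\ref{lem:curve}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}

\begin{proof}
Write $K^*=K(\Omega)$, and let $J^*$ be the value of $R$ at the final belief. By
the preceding proof, $k_t\le J_t\le J^*$ for all $t<T$, and $J^*=K(S_t)$ for all
$t$ sufficiently close to $T$. Since $k$ is nondecreasing,
\begin{equation}\label{eq:dens}
e^{-t}d\Lambda\ge(1-\rho)e^{-\rho t}k_t\,dt\qquad\text{on }[0,T).
\end{equation}

For part 1 we use a lattice argument in the manner of \citet{topkis}. Let
$0<s<T$ satisfy $k_s<K^*$, and replace $y$ by $y\vee x$ on $[0,s)$. The increment
is $\zeta_t=x-x\wedge y_t\ge0$. Put $G_t=\phi(x)-\phi(x-\zeta_t)\ge0$. Since
$\phi$ is supermodular, $\phi(y_t\vee x)-\phi(y_t)\ge G_t$. So \eqref{eq:pert} and
\eqref{eq:dens} give
\[
\int_0^se^{-\rho t}\Big[\ip{b}{\zeta_t}-k_t\big(|\zeta_t|-(1-\rho)G_t\big)\Big]dt\le0 .
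\]
The inequality $\ip{b}{x'}\le K^*[|x'|-(1-\rho)\phi(x')]$ holds at
$x'=x-\zeta_t$, and it is an equality at $x'=x$. Subtracting, we find
$K^*(|\zeta_t|-(1-\rho)G_t)\le\ip{b}{\zeta_t}$. The bracket in the integral is
thus at least $(1-k_t/K^*)\ip{b}{\zeta_t}$. Hence $\zeta=0$, that is, $y_t\ge x$
on $[0,s)$.

For $s<t^*$ we have $k_s<J_s\le K^*$, so $y_t\ge x$ for all $t<t^*$. If $t^*>0$,
it follows that $\phi(x)\le z_{t^*}\le\phi(\bar y)-\vlow|x|t^*$, which is the
stated bound. If $J^*<K^*$, then the argument applies to every $s<T$. Then $S_t$
contains the support of $x$ for all $t<T$, and $J^*=K(S_t)=K^*$ for $t$ near $T$.
This is a contradiction.

For part 2, let $y'=x\mathbf 1_{\{t<s\}}$. By \eqref{eq:dens} with $\rho=0$,
\[
U(y)\ge\Lag(y')\ge\int_0^s\big[\ip{b}{x}-k_t|x|+k_t\phi(x)\big]dt\ge
s\,(K^*-J^*)\,v(x).
\]
Since $s$ is arbitrary, $J^*=K^*$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:curve}}\label{app:curve}

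For an affine function $f$ on $\R^d$, put $\|f\|=|f(0)|+\|\nabla f\|_2$. The next
lemma says that a slowly moving hyperplane cannot set records of large total size
without raising its upper envelope appreciably.

\begin{lem}\label{lem:envelope}
For every $d\ge0$ and $\eps>0$ there is a constant $C(d,\eps)\ge1$ with the
following property. Let $D$ be a nonempty compact convex subset of the Euclidean
unit ball of $\R^d$. Let $g_0:D\to\R$ be bounded, convex and lower
semicontinuous. Let $f_0,\dots,f_N$ be affine functions with $f_0\le g_0$ on $D$,
and put $g_i=\max\{g_{i-1},f_i\}$. Then
\[
\sum_{i=1}^N\sup_D(g_i-g_{i-1})\le\eps\sum_{i=1}^N\|f_i-f_{i-1}\|
+C(d,\eps)\sup_D(g_N-g_0).
\]
\end{lem}

We prove it in Section~\ref{app:envelope}.

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Suppose that such a map $\xi$ exists. Call a date \emph{good} if $\xi$ is
differentiable there and \eqref{eq:curve} holds. Almost every date is good.

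\emph{Step 1: choice of windows.} Let $X$ be the set of limit points of $\xi_t$
as $t\to\infty$. It is compact and nonempty, and $0\notin X$. Choose $x^*\in X$
whose support $B$ is maximal under inclusion. Choose $t_j\to\infty$ with
$\xi_{t_j}\to x^*$, and let $I_j=[t_j-1,t_j]$. Put
$X'=\{x\in X:x\ge e^{-L}x^*\}$. By maximality, every point of $X'$ has support
exactly $B$. For $t\in I_j$ we have $\xi_t\ge e^{-L}\xi_{t_j}$. It follows by
compactness that
\[
\eta_j:=\sup_{t\in I_j}\ \min_{x\in X'}\|\xi_t-x\|_\infty\longrightarrow0 .
\]
It also follows that there is $\beta>0$ with $\xi_t(\omega)\ge\beta$ for all
$\omega\in B$, all $t\in I_j$ and all large $j$. Fix such a $j$. Write
$\eta=\eta_j$ and $L'=Le^L$.

\emph{Step 2: removing the small coordinates.} Let $t\in I_j$ be good. Passing to
the limit in \eqref{eq:curve} gives $\ip{q_t}{x}\ge\ip{q_t}{\xi_t}>0$ for all
$x\in X'$. So $q_t$ does not vanish on $B$. After rescaling, $q_t=p_t+r_t$, where
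$p_t\in\Delta(B)$ and $r_t\ge0$ vanishes on $B$. For $x\in X'$ we then have
\begin{equation}\label{eq:w1}
\ip{p_t}{x}\ge\ip{p_t}{\xi_t}+\ip{r_t}{\xi_t}.
\end{equation}
Taking $x$ within $\eta$ of $\xi_t$ gives $\ip{r_t}{\xi_t}\le\eta$. Also
$\xi_s-\xi_t\le L'(s-t)\xi_t$ for $s\in[t,t_j]$, and $\dot\xi_t\le L\xi_t$. So
\eqref{eq:curve} implies
\begin{equation}\label{eq:w2}
\ip{p_t}{\xi_s-\xi_t}\ge-L'\eta(s-t)\ \text{ for }s\in[t,t_j],\qquad
\ip{p_t}{\dot\xi_t}\ge c\beta-L'\eta .
\end{equation}

\emph{Step 3: a moving hyperplane.} Let $D=\Delta(B)$. For $t\in I_j$ define
\[
f_t(p)=-\ip{p}{\xi_t}+L'\eta\,(t_j-t),\qquad g(p)=-\min_{x\in X'}\ip{p}{x}.
\]
The function $g$ is convex and continuous. These functions have four properties.
\begin{enumerate}
\item[(a)] For good $t$, we have $f_t(p_t)\ge g(p_t)$, and $f_t(p_t)\ge f_s(p_t)$
for $s\in[t,t_j]$. This follows from \eqref{eq:w1} and \eqref{eq:w2}.
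\item[(b)] For good $t$, the derivative of $s\mapsto f_s(p_t)$ at $s=t$ is at most
$-c\beta$, by \eqref{eq:w2}.
\item[(c)] For every $t\in I_j$, we have $f_t\le g+(1+L')\eta$ on $D$, by the
definition of $\eta$.
\item[(d)] The total variation of $t\mapsto f_t$ on $I_j$ is at most a constant
$W$ that does not depend on $j$. Indeed, if $M$ bounds the coordinates of $\xi$,
then $\xi_t-LMt\mathbf 1$ is nonincreasing.
\end{enumerate}

Consider the intervals $[s,t]\subset I_j$ such that $s<t$, the date $t$ is good,
and $f_s(p_t)-f_t(p_t)\ge c\beta(t-s)/2$. By (b), almost every point of $I_j$ is
the right end of arbitrarily short intervals of this kind. By the Vitali covering
theorem, there is a finite disjoint family of them with total length at least
$\frac12$. List their endpoints in decreasing order, $u_0>u_1>\dots>u_N$. Apply
Lemma~\ref{lem:envelope} to $f_{u_0},\dots,f_{u_N}$, with
$g_0=\max\{g,f_{u_0}\}$.

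If $[u_i,u_{i-1}]$ belongs to the family, then (a) shows that $g_{i-1}$ and
$f_{u_{i-1}}$ agree at $p_{u_{i-1}}$. Hence
$\sup_D(g_i-g_{i-1})\ge c\beta(u_{i-1}-u_i)/2$. Summing, and using (c) and (d),
we obtain
\[
\frac{c\beta}{4}\le\eps W+C(d,\eps)(1+L')\eta_j .
\]
Letting $j\to\infty$ and then $\eps\to0$ gives a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:envelope}}\label{app:envelope}

\begin{proof}
We use induction on $d$. If $d=0$, then $D$ is a point and the sum on the left
telescopes, so $C=1$ works. Let $d\ge1$, and set
\[
C'=C(d-1,\eps/12),\qquad\theta=\min\Big\{1,\frac{\eps}{8C'}\Big\},\qquad
\kappa=\min\Big\{1,\frac{\eps}{2(C'+1)}\Big\},\qquad\alpha=\frac\kappa8 .
\]
Write $w_l=\sup_D(g_l-g_{l-1})$ and $s_l=\sum_{i\le l}\|f_i-f_{i-1}\|$. For
$i\le j$, define
\[
h_{ij}=\sup_D(g_j-g_i),\qquad
\Sigma_{ij}=\{p\in D:\ g_i(p)-f_i(p)\le s_j-s_i\}.
\]
Each $\Sigma_{ij}$ is compact and convex. Call a set \emph{thin} if it lies in a
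slab $\{p:|\ip{e}{p}-c|\le\theta\}$ with $\|e\|_2=1$ and $|c|\le1$.

A convex subset of the unit ball that is not thin has volume at least
$\theta^d/d!$. Indeed, we can choose $d+1$ of its points in turn, each at distance
more than $\theta$ from a hyperplane through the earlier ones.

\emph{Step 1: if $\Sigma_{ij}$ is thin, then}
\begin{equation}\label{eq:thin}
\sum_{l=i+1}^jw_l\le\frac\eps2(s_j-s_i)+C'h_{ij}.
\end{equation}
Subtract $f_i$ from all the functions and relabel, so that $i=0$ and $f_0=0$.
Write $\Sigma=\Sigma_{0j}$ and $r=s_j$. Suppose that $w_l>0$ for some $l\le j$. By
semicontinuity, $w_l=f_l(p)-g_{l-1}(p)$ for some $p\in D$. Then
$g_0(p)<f_l(p)\le\|f_l\|\le r$, so $p\in\Sigma$. We may therefore assume that
$\Sigma$ is nonempty.

Let $e$ and $c$ define a slab that contains $\Sigma$, and let $\Pi$ be the
orthogonal projection onto $e^\perp$. Put $D'=\Pi\Sigma$, and define
\[
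f'_l(u)=f_l(u+ce)+\theta s_l,\qquad
g'_0(u)=\min\{g_0(p):p\in\Sigma,\ \Pi p=u\}.
\]
The function $g'_0$ is bounded, convex and lower semicontinuous on $D'$, and
$f'_0=0\le g'_0$. So these data satisfy the hypotheses of the lemma in dimension
$d-1$. Define $g'_l$ and $w'_l$ accordingly. We have
$\|f'_l-f'_{l-1}\|\le3\|f_l-f_{l-1}\|$.

Every $p\in\Sigma$ is within $\theta$ of $\Pi p+ce$. Hence, for $n\le l\le j$,
\[
(f_l-f_n)(p)\le(f'_l-f'_n)(\Pi p)\le(f_l-f_n)(p)+2\theta r .
\]
The left inequality and $g'_0(\Pi p)\le g_0(p)$ give $w'_l\ge w_l$. The right
inequality with $n=0$, applied at the points that attain the minimum in $g'_0$,
gives $\sup_{D'}(g'_j-g'_0)\le h_{0j}+2\theta r$. By the induction hypothesis,
\[
\sum_{l=1}^jw_l\le\frac{\eps}{12}\cdot3r+C'(h_{0j}+2\theta r)\le
\frac\eps2r+C'h_{0j}.
\]

\emph{Step 2: division into blocks.} Start with $i=0$. Let $j>i$ be the first
index for which $\Sigma_{ij}$ is not thin, or let $j=N$ if there is none. The
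indices $i+1,\dots,j$ form a block. Repeat from $j$ until $N$ is reached. For a
given block write $r=s_j-s_i$ and $h=h_{ij}$. If $j>i+1$, then \eqref{eq:thin}
applies to the pair $(i,j-1)$. In any case $w_j\le h$. Therefore
\begin{equation}\label{eq:block}
\sum_{l=i+1}^jw_l\le\frac\eps2r+(C'+1)h .
\end{equation}
If $h\le\kappa r$, the right side is at most $\eps r$. Call the block \emph{high}
if $h>\kappa r$. It remains to bound the sum of $h$ over the high blocks. For the
last block we use $h\le\sup_D(g_N-g_0)$.

\emph{Step 3: a high block raises the integral of the envelope.} Consider a high
block other than the last, so that $\Sigma_{ij}$ is not thin. Choose $l$ in the
block and $p^*\in D$ with $f_l(p^*)-g_i(p^*)=h$. On $\Sigma_{ij}$ we have
\[
f_l-g_i=(f_l-f_i)-(g_i-f_i)\ge-2r .
\]
The function $f_l-g_i$ is concave. So on the set
$(1-\alpha)p^*+\alpha\Sigma_{ij}\subset D$ it is at least
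$(1-\alpha)h-2\alpha r\ge h/2$. This set has volume at least
$(\alpha\theta)^d/d!$. Since $g_j\ge\max\{g_i,f_l\}$,
\[
\int_D(g_j-g_i)\ge\frac{(\alpha\theta)^d}{2\,d!}\,h .
\]
The integrals on the left, taken over all blocks, sum to
$\int_D(g_N-g_0)\le2^d\sup_D(g_N-g_0)$. Summing \eqref{eq:block} over the blocks
now proves the lemma, with
\[
C(d,\eps)=(C'+1)\Big(1+\frac{2^{d+1}d!}{(\alpha\theta)^d}\Big).\qedhere
\]
\end{proof}

\end{document}
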